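# MSO is a maximal decidable logic on countable linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a class $L$ of labelled linear orders, we extend MSO with the predicate "this labelled subset belongs to $L$". We prove that on every countable linear order, this predicate is either definable in MSO or makes the theory undecidable. This was known for the order $\omega$. In particular, MSO has no proper decidable extension of this kind over the rationals, the countable scattered orders or the countable ordinals. The same method applies to the predicate "$X$ has order type $\alpha$" for uncountable $\alpha$, and determines for which $\alpha<\omega_2$ it preserves decidability.

## 1. Introduction

We study monadic second-order logic (MSO) on linear orders. Its theory is decidable for $\omega$ [Büc62], for the rationals and the class of countable orders [Rab69], and for each ordinal below $\omega_2$ [BZ83, She75]. An old question is how far these theorems can be pushed by enriching the logic.

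One can add a well-chosen fixed set of positions, such as the factorials [ER66]. The situation is different for predicates that depend only on the isomorphism type of their argument. On finite words, every non-regular predicate of this kind gives undecidability [ZKL17]. On $\omega$, Bojańczyk, Parys and Toruńczyk proved undecidability for the unbounding quantifier [BPT16], and this quantifier was then reduced to a single language [BDGPS20]. Using these two results, Bojańczyk, Kelmendi, Stefański and Zetzsche proved undecidability for every non-regular $\omega$-language with a neutral letter [BKSZ20].

Beyond $\omega$, the results known to us concern particular predicates. The closest is due to Colcombet and Rabinovich [CR25]. They prove that for countable $\alpha$, the predicate "$X$ has order type $\alpha$" preserves decidability over countable ordinals exactly when $\alpha<\omega^\omega$. They also obtain partial results for uncountable $\alpha$.

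This leaves two questions. Is there any decidable proper extension by such a predicate on countable orders? And what happens for the remaining uncountable order types?

A *word* is a linear order, called its *domain*, labelled by a finite nonempty alphabet $\Sigma$ and taken up to isomorphism. A *language* is any class of words. It is *regular* if an MSO sentence defines it. The logic MSO+$L$ extends MSO with the predicate

$$L\big((X_a)_{a\in\Sigma}\big):\quad\text{“the sets $X_a$ are disjoint, and the word that they induce on their union is in $L$”.}$$

Positions outside the union are ignored, as with a neutral letter. The *theory* of a class of orders is the set of sentences true in all its members.

**Example 1.1.** The following properties give such predicates:

- the word is $a^{m_0}ba^{m_1}b\cdots$ with unbounded exponents;
- the domain is isomorphic to a fixed order $\tau$;
- the domain is scattered, that is, contains no copy of $\mathbb Q$, and has Hausdorff rank below a fixed ordinal;
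- the domain has no nontrivial automorphism.

Our main result makes no assumption on $L$.

**Theorem 1.2.** *Let $C$ be a countable linear order and $L$ a language. Suppose that no regular language coincides with $L$ on the words whose domain embeds in $C$. Then the MSO+$L$ theory of $C$ is undecidable, and so is that of every class of orders containing $C$.*

The case $C=\omega$ is the undecidability theorem of [BKSZ20]. Our proof uses neither that theorem nor the undecidability of the unbounding quantifier.

**Corollary 1.3.** *Let $\mathcal C$ be the class of countable linear orders, of countable scattered orders, or of countable ordinals. The MSO+$L$ theory of $\mathcal C$ is decidable if and only if $L$ coincides with a regular language on the words with domain in $\mathcal C$.*

The undecidability criterion behind Theorem 1.2 does not require countability. Write $\mathrm{otp}_\alpha(X)$ for "$X$ has order type $\alpha$". Call an ordinal *polynomial* if it is a finite sum of finite products of infinite regular cardinals. The operations are those of ordinals, and the empty product is $1$. For instance, $\omega_1^2\cdot\omega+\omega^3+2$ is polynomial, whereas $\omega^\omega$, $\omega_1^\omega\cdot\omega_1$ and $\omega_1^{\omega_1}$ are not.

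**Theorem 1.4.** *Let $\alpha\le\gamma$ be ordinals.*

1. *If $\alpha$ is not polynomial, the MSO+$\mathrm{otp}_\alpha$ theory of $\gamma$ is undecidable. This covers every $\alpha<\aleph_\omega$ that is not MSO-definable.*
2. *If $\gamma<\omega_2$, this theory is decidable if and only if $\alpha$ is polynomial, if and only if $\alpha$ is MSO-definable.*

**Outline of the paper.** Section 2 attaches a notion of dimension to a language and shows that unbounded dimension implies undecidability (Lemma 2.2). It derives Theorem 1.2 assuming Lemma 2.3, which obtains regularity from bounded dimension. That lemma is proved in Section 3. Section 4 proves Theorem 1.4.

## 2. How MSO+$L$ talks about finite graphs

We write $X\preceq Y$ if the order $X$ embeds in $Y$. Applied to a word, this notation refers to its domain. The sum of $r$ copies of $X$ is $X\cdot r$, the reverse of $\omega$ is $\omega^*$, and $[n]=\{1,\dots,n\}$. The concatenation of a linearly ordered family $h$ of words is $\prod h$. Two words *agree* if both or neither belong to $L$.

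### 2.1. From languages to dimensions

In [BPT16, BDGPS20], the dimension of a sequence of vectors of numbers is detected by picking one coordinate from each vector and comparing the resulting sequences asymptotically. We adapt this technique. Our coordinates are words, and the comparison is supplied by $L$.

A *system of dimension $n$* consists of:

- a linear order $I$ of *indices*, with a subset $B$ of *active* indices;
- for each $i\in I$, a linear order $R_i$, called its *room*, which is nonempty if $i$ is active;
- for each $i\in B$, words $f_1(i),\dots,f_n(i)\preceq R_i$.

The system *fits in $C$* if, for every $r\geq1$, the following order embeds in $C$: the sum over $i\in I$ of $R_i\cdot r$ for active $i$, and of $R_i$ for inactive $i$.

A *filling* is a family of possibly empty words $h(i)\preceq R_i$, for $i\in I$. We write $h[A\leftarrow g]$ for the family equal to $g$ on $A$ and to $h$ elsewhere. Let $A\subseteq B$, and let $g,g'$ be families with $g(i),g'(i)\preceq R_i$ for $i\in A$. Define

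$$g\approx_A g':\quad\text{“$\textstyle\prod h[A'\leftarrow g]$ and $\textstyle\prod h[A'\leftarrow g']$ agree for all fillings $h$ and all $A'\subseteq A$”.}$$

This is an equivalence relation, and it passes to subsets of $A$. Making a replacement in two steps gives

$$g\approx_{A_1}g'\ \text{ and }\ g\approx_{A_2}g'\quad\Longrightarrow\quad g\approx_{A_1\cup A_2}g'.\tag{1}$$

A subset of $B$ is *null* if it is a finite union of sets $A$, each satisfying $f_k\approx_A f_l$ for some $k\ne l$. Null sets are closed under subsets and finite unions. The system is *rigid* for $L$ if $B$ is not null.

By (1), a system is rigid exactly when it has no *collapse*, meaning a partition $(A_{kl})_{k<l}$ of $B$ with $f_k\approx_{A_{kl}}f_l$ for all $k<l$. The *lower* and *upper families* of a collapse are given by $g^-=f_k$ and $g^+=f_l$ on $A_{kl}$. Again by (1), they satisfy $g^-\approx_B g^+$.

Dropping coordinates preserves rigidity. We say that $L$ has *bounded dimension in $C$* if there is a bound on the dimensions of the rigid systems that fit in $C$.

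**Example 2.1.** Take the first language of Example 1.1. Let $I=B=\omega$, let $i\mapsto(i_1,\dots,i_n)$ enumerate $\mathbb N^n$, and put $f_k(i)=a^{i_k}b$, with finite rooms. This is the vector sequence used in [BPT16]. For any collapse, Lemma 3.4 below gives a set on which the exponents are bounded in the lower family and unbounded in the upper family. Hence there is no collapse, and the language has unbounded dimension in $\omega$.

Theorem 1.2 follows from two lemmas. The symbol $\triangle$ denotes symmetric difference.

**Lemma 2.2.** *Let $C$ be any linear order. If $L$ has unbounded dimension in $C$, then the MSO+$L$ theory of every class containing $C$ is undecidable.*

**Lemma 2.3.** *Let $C$ be countable. If $L\triangle K$ has bounded dimension in $C$ for every regular $K$, then $L$ coincides with a regular language on the words $u\preceq C$.*

*Proof of Theorem 1.2 assuming Lemmas 2.2 and 2.3.* By Lemma 2.3, there is a regular $K$ such that $L\triangle K$ has unbounded dimension in $C$. The predicate for $L\triangle K$ is definable in MSO+$L$, so Lemma 2.2 gives the result. ∎

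*Proof of Corollary 1.3.* Each of the three classes is closed under suborders and has a decidable MSO theory [Rab69]. This gives the "if" direction.

Conversely, list the regular languages as $K_0,K_1,\dots$, and suppose that each $K_j$ differs from $L$ on a word with domain $C_j\in\mathcal C$. Apply Theorem 1.2 to $C_0+C_1+\cdots$, which belongs to $\mathcal C$. ∎

### 2.2. From unbounded dimension to undecidability

We use Trakhtenbrot's theorem in the following form [Tra53, BGG97]. Among first-order sentences about directed graphs, with loops and equality allowed, no decidable set contains all sentences that have a finite model and excludes all sentences that have no model.

We encode a reduced power of each finite graph. Obtaining undecidability from Boolean constructions of this kind is a classical method; see [BM81].

*Proof of Lemma 2.2.*

**Encoding a graph.** Let $G$ be a directed graph on $[n]$. Take a rigid system of dimension $n$ that fits in $C$. Replace each inactive index by a copy of its room, and each active index $i$ by a *block*

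$$\langle\ R_i\ \#\,R_i\ \#\,R_i\ \cdots\ \#\,R_i\ \rangle,$$

where the markers $\langle$, $\#$, $\rangle$ are single points. The first room of each block and the rooms of inactive indices are *spare*. A marker $\#$ together with the following room is a *slot*.

Each block has $n$ *vertex slots*, with colours $1,\dots,n$. After them it has, for each edge $(k,l)$ of $G$, a *source slot* of colour $k$ immediately followed by a *target slot* of colour $l$. In block $i$, a slot of colour $k$ holds a copy of $f_k(i)$.

As $R_i$ is nonempty, block $i$ embeds in $R_i\cdot r$, where $r$ depends only on $G$. Thus the whole order embeds in $C$. We describe its image by a tuple $\bar P$ of subsets of $C$:

- the opening markers and the closing markers;
- the markers of each of the three kinds of slots;
- the spare points;
- for each letter, the points of slots that carry it.

Colours are not recorded, so the length of $\bar P$ does not depend on $G$.

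Represent a subset of $B$ by its opening markers. A *selector* is a set $X$ consisting of exactly one marker $\#$ from each block. Write $X(i)$ for the colour selected in block $i$, and put $f_X(i)=f_{X(i)}(i)$. Splitting $A$ according to the pair of selected colours shows that

$$f_X\approx_A f_Y\quad\Longrightarrow\quad\{i\in A: X(i)\neq Y(i)\}\text{ is null}.\tag{2}$$

The following properties are expressed by formulas of MSO+$L$ with parameters $\bar P$. The formulas do not depend on $G$.

- $\mathsf{sel}(X)$: the set $X$ is a selector.
- $\mathsf{eq}(A,X,Y)$: we have $f_X\approx_A f_Y$. The formula quantifies over $A'\subseteq A$ and over labelled sets of spare points outside the blocks of $A'$. To such a set it adds the words selected in $A'$ by $X$, respectively by $Y$, and says that the two results agree.
- $\mathsf{edge}(A,X,Y)$: there are selectors $X',Y'$ satisfying $\mathsf{eq}(A,X,X')$ and $\mathsf{eq}(A,Y,Y')$ such that, in each block of $A$, $X'$ selects a source slot and $Y'$ selects the next slot.
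- $\mathsf{big}(A)$: the set $A$ is a non-null subset of $B$. By (1) and (2), $A$ is null exactly when $\mathsf{eq}(A,X,Y)$ holds for some selectors choosing different vertex slots in every block of $A$.

**Translating a sentence.** Let $\varphi$ be a first-order sentence about graphs. Treat equality as an ordinary binary symbol, and add to $\varphi$ the axioms saying that it is an equivalence compatible with the edges. This changes neither satisfiability nor finite satisfiability.

We define formulas $A\Vdash\psi$ by the usual forcing clauses. Here $A,A',A''$ range over sets satisfying $\mathsf{big}$, and $X,Y$ over sets satisfying $\mathsf{sel}$.

- For an equality atom $\psi$, the formula $A\Vdash\psi(X,Y)$ is $\forall A'\subseteq A\ \exists A''\subseteq A'\ \mathsf{eq}(A'',X,Y)$. For an edge atom, use $\mathsf{edge}$ instead.
- $A\Vdash\psi\wedge\psi'$ if $A\Vdash\psi$ and $A\Vdash\psi'$.
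- $A\Vdash\neg\psi$ if no $A'\subseteq A$ satisfies $A'\Vdash\psi$.
- $A\Vdash\forall x\,\psi(x)$ if $A\Vdash\psi(X)$ for all $X$.

Let $\varphi^*$ be the sentence

$$\exists\bar P\,\Big(\exists X\,\mathsf{sel}(X)\ \wedge\ \exists A\,\big(\mathsf{big}(A)\wedge A\Vdash\varphi\big)\Big).$$

**If $\varphi$ has no model, then $\varphi^*$ is false in every order.** Fix arbitrary parameters, which need not encode a graph, such that $\mathsf{sel}$ and $\mathsf{big}$ are both satisfied by some sets. Order the sets satisfying $\mathsf{big}$ by inclusion, and call a family of them open if it is downward closed.

The atomic clause defines the interior of the closure of a family, hence a regular open family. The other clauses compute meets and complements in the complete Boolean algebra of regular open families. Thus $\{A:A\Vdash\varphi\}$ is the value of $\varphi$ in a Boolean-valued structure with nonempty domain. First-order logic is sound for such structures [RS63], so an unsatisfiable sentence has value $\emptyset$.

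**If $\varphi$ has a finite model $G$, then $\varphi^*$ is true in $C$.** Use the parameters encoding $G$. For a formula $\psi$ with selectors $\bar X$ substituted for its free variables, put

$$F_\psi=\{i\in B:G\not\models\psi(\bar X(i))\}.$$

We show by induction that, for non-null $A$,

$$A\Vdash\psi\quad\iff\quad A\cap F_\psi\text{ is null}.\tag{3}$$

Consider an atom $\psi$. The corresponding formula $\mathsf{eq}$ or $\mathsf{edge}$ holds on every set disjoint from $F_\psi$. By (2), it holds only on sets whose intersection with $F_\psi$ is null. If $A\cap F_\psi$ is null, we can therefore take $A''=A'\setminus F_\psi$ in the atomic clause. Otherwise $A'=A\cap F_\psi$ refutes that clause.

Conjunction follows from closure of null sets under finite unions. For negation, the induction hypothesis shows that no non-null subset of $A$ forces $\psi$ exactly when $A\setminus F_\psi$ is null. For the quantifier, $F_{\psi(X)}\subseteq F_{\forall x\psi}$ for every $X$, with equality if $X$ selects a counterexample in every block that has one. This proves (3).

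By rigidity $B$ is not null, so $B\Vdash\varphi$.

A decision procedure for the theory, applied to $\neg\varphi^*$, would now contradict Trakhtenbrot's theorem. ∎

## 3. Obtaining regularity from bounded dimension

This section proves Lemma 2.3. Besides Ramsey's theorem, we use the following results.

- **Hausdorff** (see [Ros82]). The countable scattered orders are generated from the finite orders by finite sums, $\omega$-sums and $\omega^*$-sums.
- **Laver** [Lav71]. The countable linear orders are well-quasi-ordered by $\preceq$.
- **Kruskal** [Kru60]. The finite terms over a finite signature are well-quasi-ordered by homeomorphic embedding.
- **Carton, Colcombet and Puppis** [CCP18]. A class of countable words is MSO-definable among countable words if and only if it is a union of classes of a finite-index equivalence compatible with all countable concatenations.

We need a second result from [CCP18]. It concerns finite semigroups equipped with powers $x^\omega$, $x^{\omega^*}$ and a shuffle operation. Suppose that $(xy)^\omega=x(yx)^\omega$ and $(x^m)^\omega=x^\omega$ for $m\geq 1$, that the mirror identities hold, and that the shuffle satisfies the identities listed there. Then these operations are induced by an associative product of all nonempty countable families. We only use the case where every shuffle equals an absorbing zero, in which the shuffle identities read $0=0$.

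Let $I$ be $\omega$ or $\mathbb Q$. A class $\mathcal W$ of orders is *$I$-small in $C$* if it contains the one-point order, is closed under suborders and finite sums, and every $I$-indexed sum of its members embeds in $C$. Let $W$ be the class of words with domain in $\mathcal W$. For $u,v\in W$, viewed as constant families, define

$$u\equiv v:\quad\text{“$\textstyle\prod h[A\leftarrow u]$ and $\textstyle\prod h[A\leftarrow v]$ agree for all $h:I\to W$ and all $A\subseteq I$”.}$$

The following lemma is proved in Section 3.2.

**Lemma 3.1.** *Suppose that $\mathcal W$ is $I$-small in $C$ and that $L$ has bounded dimension in $C$. Then:*

*(a) the equivalence $\equiv$ has finite index;*

*(b) if $f,g:I\to W$ satisfy $f(i)\equiv g(i)$ for all $i$, then $\prod f$ and $\prod g$ agree.*

### 3.1. From Lemma 3.1 to Lemma 2.3

A *term word* is a word built from letters and the empty word by finitely many applications of $uv$, $u^\omega$ and $u^{\omega^*}$. Scattered orders need two more lemmas, proved in Sections 3.3 and 3.4.

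**Lemma 3.2.** *If $L$ has bounded dimension in $C$, then some regular language coincides with $L$ on the term words $u\preceq C$.*

**Lemma 3.3.** *Let $C$ be countable and scattered. If $L$ has bounded dimension in $C$ and contains a word $w\preceq C$, then it contains a term word $u\preceq C$.*

*Proof of Lemma 2.3 assuming Lemmas 3.1–3.3.* Taking $K=\emptyset$ shows that $L$ has bounded dimension in $C$.

Suppose that $C$ is scattered, and let $K$ be given by Lemma 3.2. The language $L\triangle K$ has bounded dimension in $C$ and contains no term word $u\preceq C$. By Lemma 3.3, it contains no word $w\preceq C$ at all.

Suppose now that $\mathbb Q\preceq C$. The class of all countable orders is then $\mathbb Q$-small in $C$, so $\equiv$ has finite index on countable words. Equivalent words agree, as one sees by taking $h$ everywhere empty and $A$ a singleton.

It remains to check that $\equiv$ is compatible with concatenation. Let $u=\prod_{j\in J}u_j$ and $v=\prod_{j\in J}v_j$, where $J$ is countable and $u_j\equiv v_j$ for all $j$. For any $h$ and $A$, the words $\prod h[A\leftarrow u]$ and $\prod h[A\leftarrow v]$ are concatenations of pointwise equivalent families over one countable order. Embed this order in $\mathbb Q$ and pad with empty words. By Lemma 3.1(b), the two words agree. Hence $u\equiv v$, and [CCP18] gives the required regular language. ∎

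### 3.2. Replacing infinitely many factors at once

We begin with two colouring lemmas.

**Lemma 3.4.** *Let $S$ be a nonempty set, and colour $S^n$ with colours in $[n]$. There are $l\in[n]$ and $a_1,\dots,a_{l-1}\in S$ such that, for every $a\in S$, some tuple beginning with $(a_1,\dots,a_{l-1},a)$ has colour $l$.*

*Proof.* Otherwise, choose $a_1,\dots,a_n$ in turn so that no tuple beginning with $(a_1,\dots,a_l)$ has colour $l$. Then $(a_1,\dots,a_n)$ has no colour. ∎

**Lemma 3.5.** *Let $I$ be $\omega$ or $\mathbb Q$, and let $n\geq 1$. There are maps $\lambda_1,\dots,\lambda_n:I\to I$ with the following property. For every colouring of $I$ with colours in $[n]$, there are $l\in[n]$ and a strictly increasing $e:I\to I$ such that:*

- *every point $e(i)$ has colour $l$;*
- *$\lambda_l(e(i))=i$ for all $i$;*
- *$\lambda_k\circ e$ is constant for each $k<l$.*

*Proof.* For $\mathbb Q$, let $\lambda=(\lambda_1,\dots,\lambda_n)$ be an isomorphism onto $\mathbb Q^n$ ordered lexicographically. Apply Lemma 3.4, and let $e(i)$ correspond to a tuple of colour $l$ beginning with $(a_1,\dots,a_{l-1},i)$. Then $e$ is increasing.

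For $\omega$, let $\lambda$ take each $n$-tuple of natural numbers as a value infinitely often. Give each tuple a colour that occurs infinitely often in its preimage, and apply Lemma 3.4. There are infinitely many candidates for each $e(i)$, so we can choose them in increasing order. ∎

*Proof of Lemma 3.1.* We use systems indexed by $I$, with all indices active and with nonempty rooms in $\mathcal W$. All such systems fit in $C$. Any finitely many words of $W$ embed in a common room.

(a) Let $u_1,\dots,u_n$ be pairwise inequivalent, with $n\geq2$. For each pair $p=(k,l)$ with $k<l$, choose $h_p$ and $A_p$ witnessing $u_k\not\equiv u_l$. Number these pairs, and use Lemma 3.5 to get one map $\lambda_p$ for each of them. Put $f_k(j)=u_k$, and choose $R_j$ to hold every $u_k$ and every $h_p(\lambda_p(j))$.

A collapse colours $I$ by pairs, and Lemma 3.5 gives a pair $p=(k,l)$ and a map $e$. Put $h_p(i)$ at $e(i)$ and the empty word elsewhere. This is a filling, because $\lambda_p(e(i))=i$. Together with the set $e(A_p)$, it refutes $f_k\approx_{e(I)}f_l$, although $e(I)$ lies in the part of colour $p$.

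So the system is rigid, and $n$ is bounded.

(b) Suppose that $\prod f$ and $\prod g$ disagree. Replace the entries of $f$ by fixed representatives of their classes, one class at a time, and do the same for $g$. Both processes end in the same family, so one of these finitely many steps changes membership in $L$. We thus obtain $h:I\to W$, $A\subseteq I$ and $u\in W$ such that

$$h(i)\equiv u\text{ for all }i\in A,\qquad\text{but }\textstyle\prod h\text{ and }\prod h[A\leftarrow u]\text{ disagree}.\tag{4}$$

For any $n$, take the maps of Lemma 3.5 and define

$$f_k(j)=\begin{cases}h(\lambda_k(j))&\text{if }\lambda_k(j)\in A,\\ u&\text{otherwise.}\end{cases}$$

Choose $R_j$ to hold $u$ and all the words $h(\lambda_k(j))$.

Suppose that this system has a collapse. Give the points of $A_{kl}$ the colour $l$, and take $l$ and $e$ from Lemma 3.5. For $i\in A$, we have $g^+(e(i))=h(i)$. The lower family takes only finitely many values on $e(I)$, because $f_k\circ e$ is constant for $k<l$. All these values are equivalent to $u$.

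Use the filling with $h(i)$ at $e(i)$ and the empty word elsewhere. Since $g^-\approx_I g^+$, the word $\prod h$ agrees with $\prod h[A\leftarrow g^-\circ e]$. By finitely many applications of the definition of $\equiv$, the latter agrees with $\prod h[A\leftarrow u]$. This contradicts (4).

So the system is rigid for every $n$, contrary to the assumption on $L$. ∎

### 3.3. Regularity on term words

*Proof of Lemma 3.2.* A *context* is a term, with the same operations as term words, that has exactly one occurrence of a new letter $\square$. It denotes a word over $\Sigma\cup\{\square\}$, in which $\square$ may occur infinitely often. We write $c[u]$ for the result of substituting $u$ for $\square$, and likewise $c[X]$ for an order $X$.

Give a word $w$ one of three *statuses*: it does not embed in $C$; it embeds and is in $L$; or it embeds and is not in $L$. For term words, write $u\sim v$ if $c[u]$ and $c[v]$ have the same status for every context $c$. This is a congruence for concatenation and the two powers.

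It suffices to prove that $\sim$ has finite index. Indeed, the classes of nonempty term words then form a finite semigroup satisfying the identities for powers. Add an absorbing zero as the value of every shuffle. By [CCP18], we get a morphism on nonempty countable words that maps each term word to its class, and whose preimages are MSO-definable. Treating the empty word separately gives the required language.

Suppose, then, that $\sim$ has infinite index. We construct rigid systems of every dimension in three steps.

**Step 1: a class of orders closed under repetition.** By Laver's theorem, there is no infinite strictly decreasing sequence of suborder-closed classes of countable orders. Choose a minimal such class $\mathcal D$ whose term words meet infinitely many $\sim$-classes. Minimality gives:

$(\star)$ For each $X\in\mathcal D$, the term words $u$ with domain in $\mathcal D$ and $X\not\preceq u$ meet only finitely many classes.

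We claim that $X\in\mathcal D$ implies $X+X\in\mathcal D$. Suppose that this fails for some $X$, necessarily nonempty. Let $u$ be a term word with domain in $\mathcal D$ and $X\preceq u$. Write $u$ as a finite concatenation of letters and powers. Then $u=pmq$, where $m$ is the first of these factors such that $X\preceq pm$.

By this choice, $X\not\preceq p$. Since $X+X\not\preceq u$, also $X\not\preceq q$. For the same reason, if $m$ is $v^\omega$ or $v^{\omega^*}$, then $X\not\preceq v$. By $(\star)$, there are only finitely many possibilities for the classes of $p$, $m$ and $q$, and hence for the class of $u$. Together with $(\star)$, this contradicts the choice of $\mathcal D$.

Thus $X\in\mathcal D$ implies $X\cdot r\in\mathcal D$ for every $r$.

**Step 2: separating contexts.** Start with an infinite set of pairwise inequivalent term words with domains in $\mathcal D$. Choose a context whose status is not constant on this set. Keep an infinite subset on which the status is constant, and record one word that gives another status.

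Repeating this produces inequivalent words $u_1,u_2,\dots$ and contexts $c_1,c_2,\dots$ with the following property. For each $k$, the words $c_k[u_l]$ with $l>k$ have a common status, which differs from that of $c_k[u_k]$. By Kruskal's theorem, we may pass to a subsequence in which $c_k$ is a labelled subword of $c_l$ whenever $k<l$.

We have $c_k[u_l]\preceq C$ for $l>k$. Otherwise neither $c_k[u_{k+1}]$ nor $c_k[u_{k+2}]$ would embed in $C$. The same would then hold for $c_{k+1}[u_{k+1}]$ and $c_{k+1}[u_{k+2}]$, whose statuses differ.

By $(\star)$, each $X\in\mathcal D$ embeds in $u_l$ for all large $l$. Therefore

$$c_k[X]\preceq C\qquad\text{for all }k\text{ and all }X\in\mathcal D.\tag{5}$$

In particular $c_k[u_k]\preceq C$. So $c_k[u_k]$ and $c_k[u_l]$ disagree whenever $k<l$.

**Step 3: the systems.** Fix $n$. Choose a nonempty $X\in\mathcal D$ in which $u_1,\dots,u_n$ embed, for instance the domain of $u_l$ for large $l$. Take the positions of $c_n$ as indices. The positions labelled $\square$ are active, with room $X$ and $f_k=u_k$. The other positions have one-point rooms. By Step 1 and (5), this system fits in $C$.

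Whenever the $\square$-positions of a context are finitely coloured, the context contains a copy of itself whose $\square$-positions have a single colour. This follows by induction on the term. For a concatenation, use the factor containing $\square$. For a power, use the induction hypothesis in each factor and keep infinitely many factors that give the same colour.

Apply this to a collapse. We get a copy of $c_n$ whose $\square$-positions lie in a single $A_{kl}$, and inside it a copy of $c_k$. Fill in the letters of this copy of $c_k$, and leave all other rooms empty. Then $f_k\approx_{A_{kl}}f_l$ says that $c_k[u_k]$ and $c_k[u_l]$ agree, contrary to Step 2.

So the system is rigid for every $n$, contrary to the assumption on $L$. ∎

### 3.4. From scattered words to term words

*Proof of Lemma 3.3.* Call an order $D$ *good* if every language that has bounded dimension in $D$ and contains a word with domain $D$ also contains a term word $u\preceq D$. Bounded dimension passes to suborders, so it suffices to show that all countable scattered orders are good.

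Finite orders are good. By Hausdorff's theorem and left-right symmetry, it remains to treat binary sums and $\omega$-sums.

**Binary sums.** Let $D_1,D_2$ be good, let $L$ have bounded dimension in $D_1+D_2$, and let $w_1w_2\in L$, where $w_j$ has domain $D_j$.

The language $\{x:xw_2\in L\}$ has bounded dimension in $D_1$. Indeed, a rigid system for it becomes a rigid system for $L$ when we append an inactive index with room $D_2$. Hence $u_1w_2\in L$ for some term word $u_1\preceq D_1$. The same argument for $\{x:u_1x\in L\}$ replaces $w_2$ by a term word $u_2\preceq D_2$.

**$\omega$-sums.** Let $D=D_0+D_1+\cdots$ with every $D_i$ good. By Laver's theorem, all but finitely many $D_i$ embed in infinitely many $D_j$. Using binary sums, we may discard a finite prefix and assume this for every $i$. We may also assume that $D$ is nonempty.

Let $\mathcal W$ consist of the orders that embed in some $D_0+\dots+D_m$. Any finite sequence or $\omega$-sequence of summands can be embedded in successively later summands. So $\mathcal W$ is $\omega$-small in $D$. Let $L$ have bounded dimension in $D$, and consider the equivalence $\equiv$ of Lemma 3.1.

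*Claim. Each $\equiv$-class $K$, viewed as a language, has bounded dimension in each $X\in\mathcal W$.*

Choose representatives of the finitely many classes. For each two of them, choose a witness $(h,A)$ of their inequivalence. These witnesses involve countably many words $h(i)$. Choose $Z_0,Z_1,\ldots\in\mathcal W$ so that each of these words embeds in all but finitely many $Z_y$.

Let $S$ be a rigid system for $K$ that fits in $X$. Form a system $S'$ of the same dimension by taking, for $y=0,1,\dots$, an inactive index with room $Z_y$ followed by a copy of $S$. Then $S'$ fits in $D$. It suffices to show that $S'$ is rigid for $L$.

Suppose that $(A_{kl})$ is a collapse of $S'$. Its restriction to copy $y$ is not a collapse for $K$. So there are $k<l$, a subset $E_y\subseteq A_{kl}$ of that copy, and a filling of that copy with the following property. Placing $f_k$, respectively $f_l$, on $E_y$ gives words $a_y,b_y\in W$, exactly one of which is in $K$.

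Keep infinitely many copies for which the pair $(k,l)$ and the representatives $a\equiv a_y$ and $b\equiv b_y$ are the same. Let $(h,A)$ be the chosen witness for $a\not\equiv b$. Go through $i=0,1,\dots$, always moving to the right in $S'$:

- if $i\notin A$, put $h(i)$ in a room $Z_y$ that holds it;
- if $i\in A$, use a kept copy of $S$ with its chosen filling.

Leave all other rooms empty. Now place $f_k$, respectively $f_l$, on the sets $E_y$ of the copies used. By Lemma 3.1(b), the resulting words agree with $\prod h[A\leftarrow a]$ and $\prod h[A\leftarrow b]$ respectively. They therefore disagree with each other, contrary to $f_k\approx_{A_{kl}}f_l$. This proves the claim.

Finally, let $w\in L$ have domain $D$. By Lemma 3.1(a) and Ramsey's theorem, we can group consecutive summands so that $w=uv_0v_1\cdots$ with all $v_j$ equivalent. The domains of $u$ and $v_0$ belong to $\mathcal W$ and are good, being finite sums of good orders. By the claim, there are term words $u'\equiv u$ and $v'\equiv v_0$ in $W$. The term word $u'(v')^\omega$ embeds in $D$, and it belongs to $L$ by Lemma 3.1(b). ∎

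This completes the proof of Theorem 1.2.

## 4. How order types give unbounded dimension

We now use a one-letter alphabet, so that words are just orders. The predicate $\mathrm{otp}_\alpha$ corresponds to the language $\{\alpha\}$.

**Lemma 4.1.** *If $\alpha$ is not polynomial, then $\{\alpha\}$ has unbounded dimension in $\alpha$.*

*Proof of Theorem 1.4 assuming Lemma 4.1.* A system that fits in $\alpha$ also fits in $\gamma$. So Lemma 2.2 gives undecidability when $\alpha$ is not polynomial.

Every polynomial ordinal below $\aleph_\omega$ is MSO-definable. Indeed, $\omega$ is definable, and $\omega_{m+1}$ is the least nonzero limit ordinal with no cofinal subset of any of the types $\omega_0,\dots,\omega_m$. Definability is clearly preserved by sums. It is also preserved by products: for $\xi>0$, an order has type $\xi\cdot\eta$ when it splits into intervals of type $\xi$ whose first points form a set of type $\eta$. This proves part 1.

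Part 2 follows because every $\gamma<\omega_2$ has a decidable MSO theory. ∎

*Proof of Lemma 4.1.*

**Decomposing $\alpha$.** Some term $\omega^\beta$ of the Cantor normal form of $\alpha$ is not a finite product of infinite regular cardinals. Write $\alpha=\delta+\omega^\beta+\rho$ with $\rho<\omega^\beta\cdot\omega$. Then

$$\sigma<\omega^\beta\quad\Longrightarrow\quad\delta+\sigma+\rho<\alpha.\tag{6}$$

To see this, write $\rho=\omega^\beta\cdot t+\rho'$ with $t$ finite and $\rho'<\omega^\beta$. Then $\sigma+\rho<\omega^\beta\cdot(t+1)\le\omega^\beta+\rho$.

The Cantor normal form of $\beta$ expresses $\omega^\beta$ as a non-increasing finite product of ordinals of the form $\omega^{\omega^\eta}$. Let $\pi$ be the last factor that is not a regular cardinal. Thus

$$\omega^\beta=\mu\,\pi\,\kappa_1\cdots\kappa_q,\qquad \pi>\kappa_1\ge\dots\ge\kappa_q,$$

where $q\geq0$ and the $\kappa_j$ are infinite regular cardinals. Put $\theta=\kappa_1$ and $\nu=\kappa_2\cdots\kappa_q$, with $\theta=\nu=1$ if $q=0$. If $q\ge1$, then

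$$\nu\le\kappa_1\cdots\kappa_{q-1}<\theta\nu.\tag{7}$$

Let $\kappa$ be the cofinality of $\pi$, so that $\kappa<\pi$. Choose nonzero ordinals $(\xi_a)_{a<\kappa}$ increasing to $\pi$. The ordinals below $\pi$ are closed under sums and products, which gives two facts.

- (i) A sum of ordinals below $\pi$, indexed by an ordinal at most $\kappa$, is at most $\pi$. Indeed, its proper partial sums stay below $\pi$.
- (ii) A sum of ordinals bounded by one $\xi<\pi$, indexed by an ordinal below $\pi$, is below $\pi$.

**The system.** Fix $n$ and a bijection $j\mapsto(j_1,\dots,j_n)$ from $\kappa$ to the set of $n$-tuples over $\kappa$. The active indices are the triples $(z,y,j)\in\nu\times\theta\times\kappa$, ordered lexicographically. Put

$$f_k(z,y,j)=\mu\,\xi_{j_k},\qquad R_{(z,y,j)}=\mu\cdot\max_k\xi_{j_k}.$$

Add a first inactive index with room $\delta$ and a last inactive index with room $\rho$.

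Call the indices with fixed $(z,y)$ a *row*. By (i), the rooms of a row sum to at most $\mu\pi$, even when each is repeated $r$ times. The total is then at most $\delta+\mu\pi\theta\nu+\rho=\alpha$. So the system fits in $\alpha$.

**Rigidity.** Suppose that there is a collapse, and give the points of $A_{kl}$ the colour $l$. Apply Lemma 3.4 to each row. It gives a subset $E_{z,y}$ of the row on which $g^-$ takes finitely many values and $g^+$ takes every value $\mu\xi_a$. By (i), the sum of $g^+$ over $E_{z,y}$ is $\mu\pi$. By (ii), the sum of $g^-$ is $\mu\zeta_{z,y}$ for some $\zeta_{z,y}<\pi$.

For each $z$, there is a set $Y_z\subseteq\theta$ of order type $\theta$ with

$$\sum_{y\in Y_z}\zeta_{z,y}\le\pi.$$

If $\theta\le\kappa$, take $Y_z=\theta$ and use (i). If $\theta>\kappa$, then by regularity of $\theta$, a single $\xi_a$ bounds $\zeta_{z,y}$ for $\theta$ many values of $y$. Take these values and use (ii).

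Let $E$ be the union of the sets $E_{z,y}$ for $z<\nu$ and $y\in Y_z$. The sum of $g^+$ over $E$ is $\mu\pi\theta\nu=\omega^\beta$. The sum $\sigma$ of $g^-$ over $E$ is smaller:

- if $q=0$, then $\sigma=\mu\zeta_{0,0}<\mu\pi=\omega^\beta$;
- if $q\geq1$, then $\sigma\le\mu\pi\nu<\omega^\beta$ by (7).

Fill the two inactive rooms completely, and leave the active rooms outside $E$ empty. Placing $g^+$ on $E$ gives $\alpha$. By (6), placing $g^-$ on $E$ gives a smaller ordinal. This contradicts $g^-\approx_B g^+$, so the system is rigid. ∎

## 5. Conclusion

On every countable linear order, a predicate given by a language either adds nothing to MSO or makes the theory undecidable (Theorem 1.2). Over countable orders, countable scattered orders and countable ordinals, the regular languages are therefore exactly those that preserve decidability (Corollary 1.3). The same dichotomy holds for order type predicates below $\omega_2$ (Theorem 1.4).

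Lemma 2.2 applies to orders of any cardinality, but the passage from bounded dimension to regularity uses countability. We have not classified arbitrary languages of uncountable words.
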